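\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[One passive measurement in transport]{Recovering the metric and the external force in transport equations from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary transport equation on a simple Riemannian manifold with a magnetic field, when neither the source nor the medium is known. In every dimension $n\ge2$, the outgoing radiation of a single generic smooth source is shown to determine the metric and the magnetic field up to a diffeomorphism fixing the boundary. The attenuation and the scattering may be large and unknown. An isotropic attenuation is determined as well, if the scattering kernel is known, or if $n\ge3$ and the kernel has finite harmonic content. The main tool is an estimate of infinite order in the velocity variable for transport equations with coefficients of finite smoothness.
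\end{abstract}

\maketitle

\section{Introduction}

We ask what the radiation leaving a body reveals about that body when the source of the radiation is unknown. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain. Let $g$ be a Riemannian metric and $\alpha$ a $1$-form on $\Ob$. Particles move along \emph{rays}, which are the unit speed solutions of
$$
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma,\qquad g(Y\theta,\cdot)=d\alpha(\theta,\cdot).
$$
Thus $g$ describes refraction and $Y$ is the Lorentz force. Write $X$ for the generator of this flow on the unit sphere bundle $S\Omega$, and $\p_\pm S\Omega$ for the strictly outgoing $(+)$ and strictly incoming $(-)$ vectors over $\p\Omega$. The particle density solves
\begin{equation}\label{transport}
Xu+\sigma(x,\theta)u=Ku+f(x)\ \hbox{ in } S\Omega,\qquad u=0\ \hbox{ on }\p_-S\Omega,
\end{equation}
where $\sigma$ is the attenuation, $f$ is the source, and
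$$
Ku(x,\theta)=\int_{S_x\Omega}k(x,\theta,\theta')u(x,\theta')\,d\theta'.
$$
Coefficients and sources are real valued. The measurement is the single function
$$
\A f:=u|_{\p_+S\Omega}.
$$

Lai and Zhou \cite{LZ} study particles of energy $\tau$ in Euclidean space under an external force $F=-\nabla\varphi+Y\theta$. When the magnetic field is closed, as Maxwell's equations require, Maupertuis' principle turns their equation, divided by $2(\tau-\varphi)$, into \eqref{transport} with $g=2(\tau-\varphi)dx^2$. See \cite[Appendix A]{LZ}.

\subsection{Inverse problems and related results}

In the inverse source problem one knows $(g,\alpha,\sigma,k)$ and looks for $f$. Uniqueness was proved for weakly anisotropic scattering in \cite{BT}, for generic $(\sigma,k)$ in \cite{SU}, and for rotation invariant kernels of finite harmonic content on simple surfaces in \cite{BM}. The generic result was extended to external forces in \cite{LZ}.

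In passive imaging, however, the medium is usually unknown too. For straight rays and $k=0$, the joint recovery of $\sigma$ and $f$ is the identification problem of emission tomography. Natterer \cite{Na} studied point sources and Solmon \cite{So} constant attenuation. Stefanov \cite{St} proved local uniqueness under a non-trapping condition and gave radial counterexamples. Holman and Richardson \cite{HR} treated piecewise constant attenuation. In all these works the rays are known.

Results that recover the rays use much more data. The albedo operator, which records the response to every incoming beam, is used in refractive and magnetic media in \cite{Mc,AY}. Its ballistic part gives the scattering relation, and so leads to Michel's boundary rigidity problem \cite{Mi}. That problem is solved for simple surfaces \cite{PU,DPSU}, and in dimension $n\ge3$ under a convex foliation condition \cite{SUV}. Simple manifolds need not satisfy this condition \cite{Am,La}, and to our knowledge the general case is open. Closest to the present work is \cite{LSZ}, where a manifold is reconstructed from the exit directions of point sources at all interior points, each source being observed separately. For the wave equation, a metric can be recovered from one time-dependent record produced by a specially designed source \cite{HLO} or by white noise \cite{HLOS}.

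Here the data are one stationary measurement. They contain no travel times, and the source is unknown and smooth, so there are no singularities to follow.

\subsection{Main results}

Let $\rho_0$ be a defining function of $\p\Omega$, positive in $\Omega$.

\begin{definition}
The system $(g,\alpha)$ is \emph{simple} \cite{DPSU} if $X^2\rho_0<0$ wherever $\rho_0=X\rho_0=0$, and for every $x\in\Ob$ the map $s\theta\mapsto\gamma_{x,\theta}(s)$ is a diffeomorphism from its domain onto $\Ob$. Here $\gamma_{x,\theta}$ is the ray with initial data $(x,\theta)$. A \emph{medium} is a smooth quadruple $(g,\alpha,\sigma,k)$ such that $(g,\alpha)$ is simple and \eqref{transport} has a unique $L^2$ solution for every source in $L^2(S\Omega)$.
\end{definition}

A simple manifold is diffeomorphic to a ball, so working in a domain of $\R^n$ is no restriction. The solvability condition holds for small $k$ and for generic $(\sigma,k)$, see \cite{SU,LZ}.

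To compare different metrics, we label $\theta\in S_x\Omega$ by its Euclidean direction $v\in\Sp$. Let $\mathbf M=(M_l)_{l\ge0}$ be an arbitrary sequence of positive numbers. A smooth function $h(x,v)$ or $h(x,v,v')$ is \emph{of class} $\mathbf M$ if for every $j$ there is $C_j$ such that
$$
|\nabla_x^j\nabla_v^lh|\le C_j^{l+1}M_l\qquad\hbox{for all }l.
$$
This puts no restriction on functions of $x$ alone. The choice $M_l=l!$ admits the Henyey--Greenstein kernels and all kernels of finite harmonic content. Every smooth function belongs to some class.

We say that a medium $(g',\alpha',\sigma',k')$ \emph{reproduces} $\A f$ if $g'=g$ at the points of $\p\Omega$, so that the two measurements have the same domain, and $\A'f'=\A f$ for some $f'\in C^\infty(\Ob)$. A subset of $C^\infty(\Ob)$ is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}[Determination of the geometry]\label{THM:geometry}
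Let $n\ge2$, let $(g,\alpha,\sigma,k)$ be a medium, and fix $\mathbf M$. There is a residual set $\mathscr V\subset C^\infty(\Ob)$ with the following property. If $f\in\mathscr V$, and a medium $(g',\alpha',\sigma',k')$ with $\sigma',k'$ of class $\mathbf M$ reproduces $\A f$, then there is a diffeomorphism $\Theta$ of $\Ob$ such that
\begin{equation}\label{gauge}
\Theta|_{\p\Omega}=Id,\qquad \Theta^*g'=g,\qquad\Theta^*d\alpha'=d\alpha .
\end{equation}
\end{theorem}

Only the source is generic. The medium is arbitrary, and the second medium is not assumed to be close to it.

\begin{theorem}[Determination of the attenuation]\label{THM:attenuation}
Let $n\ge2$ and let $(g,\alpha,\sigma,k)$ be a medium with $\sigma=\sigma(x)$. There is a residual set $\mathscr W\subset C^\infty(\Ob)$ with the following property. Suppose that $f\in\mathscr W$, that a medium $(g,\alpha,\sigma',k')$ with $\sigma'=\sigma'(x)$ reproduces $\A f$, and that either
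\begin{enumerate}
\item[(a)] $k'=k$, or
\item[(b)] $n\ge3$ and $k'(x,\theta,\theta')$ is a polynomial in $\theta$.
\end{enumerate}
Then $\sigma'=\sigma$.
\end{theorem}

\begin{corollary}\label{COR}
For each given medium of the kind described, the following holds for a residual set of sources $f$.
\begin{enumerate}
\item Let $I_g$ be the geodesic X-ray transform of a simple metric $g$. If $g'$ is simple, $g'=g$ on $\p\Omega$, and $I_{g'}f'=I_gf$ with $f'$ smooth, then $g=\Theta^*g'$ and $f=f'\circ\Theta$ for a diffeomorphism $\Theta$ fixing $\p\Omega$.
\item Consider the model of \cite{LZ} with simple forces, isotropic attenuation, and a known kernel $k(x,v,v')$. The measurement determines $\varphi$, $Y$ and $\sigma$. It determines $f$ as well whenever $\A$ is injective.
\item Let $n\ge3$. Among all media with isotropic attenuation and kernel polynomial in $\theta$, the measurement determines $(g,d\alpha,\sigma)$ up to a diffeomorphism fixing $\p\Omega$.
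\end{enumerate}
\end{corollary}

\begin{remark}
Three examples explain the form of these statements.

(i) Some sources must be excluded. Let $\Omega$ be a ball, $g$ a radial simple metric that is Euclidean near $\p\Omega$, and $f\in C_c^\infty(\Omega)$ radial. By Abel inversion, $I_gf$ is the Euclidean X-ray transform of another radial function.

(ii) Some class $\mathbf M$ must be fixed. For any smooth $f\ne0$ the solution $u$ is smooth in $S\Omega$ by Lemma~\ref{regularity}. Change $g$ to $g'$ near a point where $u(x,\cdot)\ne0$. With kernels written against $dv'$, put
$$
k'=k+\frac{[(X'-X)u](x,v)\,u(x,v')}{\|u(x,\cdot)\|^2_{L^2(\Sp)}}.
$$
Then $u$ also solves the problem for $(g',\alpha,\sigma,k')$. This is a medium if, for instance, $k$ is small and $g'$ is close to $g$.

(iii) The source cannot be separated from an unknown kernel. Adding to $k$ a small function in $C_c^\infty(\Omega)$ changes $Ku$ by a function of $x$, which can be absorbed in $f$.
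\end{remark}

Positive sources form an open set, so the theorems apply to generic positive sources. We do not claim that $\mathscr V$ or $\mathscr W$ is open, and we prove no stability estimate.

The proofs add to $f$ a lacunary series of weak oscillations, of amplitude $\lambda^{-m}$ at frequency $\lambda$. The idea of packing infinitely many experiments into one source appears in \cite{HLO}. Each oscillation reaches the boundary with a phase that records the rays. The difficulty is that a category argument controls only a fixed number $r$ of derivatives of the second medium, whereas $m$ must be arbitrarily large. The second medium may therefore oscillate with amplitude $\lambda^{-r}$, far above the signal. Proposition~\ref{main estimate} overcomes this. It bounds the high \emph{angular} frequencies of a solution by those of its boundary values, up to errors of any order, although the coefficients are only $C^r$ in $x$. Localization in angular frequency is familiar from tensor tomography, see \cite{PS}. Our estimate uses only the absence of conjugate points.

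Section~\ref{sec:forward} contains the analysis of the transport equation, including this estimate. Theorem~\ref{THM:geometry} is proved in Section~\ref{sec:geometry}. Theorem~\ref{THM:attenuation} and Corollary~\ref{COR} are proved in Section~\ref{sec:attenuation}. Two auxiliary lemmas are left to the appendices.

\section{The forward problem}\label{sec:forward}

We first fix notation and compute the data of certain oscillating sources. We then prove the angular estimate.

\subsection{Notations}\label{sec:notations}

Put $d=n-1$, $r=10n$ and $\Gamma=\p_+S\Omega$. In the variables $(x,v)$ we have
$$
X=|v|_g^{-1}v\cdot\nabla_x+E(x,v)\cdot\nabla_v
$$
for a field $E$ tangent to the sphere. We write $T^{-1}S$ for the solution of $(X+\sigma)u=S$ that vanishes on $\p_-S\Omega$. By Santal\'o's formula, $T^{-1}$ and its trace on $\Gamma$ are bounded on $L^2$, where $\Gamma$ carries the flux measure. We use the spaces
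$$
\mathcal L^2=C^\infty(\Sp;L^2(\Omega)),\qquad \HH^s=C^\infty(\Sp;H^s_{\rm loc}(\Omega)),\quad s=0,1,\dots
$$

The following facts on simple systems are taken from \cite{DPSU}.
\begin{enumerate}
\item[(S1)] Simplicity persists under $C^3$-small perturbations and small enlargements of $\Omega$. There is a unique ray from any point to any other, there are no conjugate points, and maximal rays cross $\p\Omega$ transversally.
\item[(S2)] Let $\mathbb A(x,y)=\operatorname{length}(\gamma)-\int_\gamma\alpha$, where $\gamma$ is the ray from $x$ to $y$. Then $d_y\mathbb A=g(\dot\gamma,\cdot)-\alpha$ at $y\ne x$.
\item[(S3)] If $n=2$ and two smooth simple systems have the same $\mathbb A$ on $\p\Omega\times\p\Omega$, then \eqref{gauge} holds \cite[Section 7]{DPSU}.
\item[(S4)] For a smooth simple system, a function in $L^2(\Omega)$ whose integrals over all maximal rays vanish is zero \cite[Section 5]{DPSU}.
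\end{enumerate}

Limits of media will have finite smoothness. A \emph{rough model} is a quadruple $(g',\alpha',\sigma',S')$ in which $(g',\alpha')$ is simple and of class $C^{r+1}$, $g'=g$ on $\p\Omega$,
$$
\sigma'\in C^\infty(\Sp;C^r(\Ob)),\qquad S'\in H^1(S\Omega)\cap\mathcal L^2 .
$$
Its \emph{solution} is $u'=(T')^{-1}S'$ and its \emph{data} are $u'|_\Gamma$. The function $S'$ stands for the total source $K'u'+f'$.

\smallskip
\noindent{\bf Tubes.} Let $\gamma$ be a maximal ray of a simple $C^{r+1}$ system. Choose smooth coordinates $(t,y)$, $0\le t\le1$, $y\in\R^d$, on a neighborhood of $\gamma$ in $\Ob$. We require that $\p\Omega$ be given by $t\in\{0,1\}$ and that $\gamma$ be a graph over $t$, running from $t=0$ to $t=1$. Label directions by $\eta=dy/dt$ and put $z=(y,\eta)$. At $t=1$ these are coordinates on $\Gamma$. Divided by $Xt>0$, the operator $X+\sigma$ becomes
$$
L=X_0+a,\qquad X_0=\p_t+\eta\cdot\p_y+G(t,y,\eta)\cdot\p_\eta .
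$$
For a rough model, $G$, $a$ and all their $\eta$-derivatives are $C^r$. We cut off $G$ and $a$ away from $\gamma$ and work on $[0,1]\times\R^{2d}$.

Let $\phi_{s,t}$ be the flow of $X_0$ from time $t$ to time $s$. Near $\gamma$, the solution of $Lu=S$, $u(0)=0$, is
\begin{equation}\label{duhamel}
u(t,z)=\int_0^te^{-\int_s^ta(s',\phi_{s',t}(z))\,ds'}S(s,\phi_{s,t}(z))\,ds .
\end{equation}
The $y$ and $\eta$ components of $\p_\eta\phi_{s,t}$ have the form
\begin{equation}\label{jacobi}
\p_\eta\phi_{s,t}=\big((s-t)J(s,t),\ Id+O(|s-t|)\big),\qquad J(s,t)=Id+O(|s-t|).
\end{equation}
The absence of conjugate points means that $J(s,t)$ is invertible along $\gamma$ for all $s,t\in[0,1]$. We denote by $\T_\delta$ the union of the trajectories of $X_0$ that start at distance less than $\delta$ from that of $\gamma$, and by $\T_\delta(t)$ its slice at time $t$.

\smallskip
\noindent{\bf Visible covectors.} For $z\in\Gamma$ let $\gamma_z$ be the maximal ray ending at $z$. The rays through $x\in\Ob$ form a $d$-dimensional submanifold $\mathcal F_x\subset\Gamma$, which is a sphere when $x\in\Omega$. For $x\in\gamma_z$ let $V_z(x)\subset T_z^*\Gamma$ be its conormal space, and set
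$$
\mathcal C_z=\bigcup_{x\in\gamma_z}V_z(x).
$$
This is a closed cone. In a tube, $\mathfrak p\in V_z(\gamma(t))$ if and only if $\mathfrak p\cdot\p_\eta\phi_{1,t}=0$ on $\gamma$. Since there are no conjugate points, $V_z(x)\cap V_z(\tilde x)=\{0\}$ for $x\neq\tilde x$.

\subsection{Preliminary results}

\begin{lemma}\label{regularity}
Fix a medium, and let $u$ solve \eqref{transport} with $f\in L^2(\Omega)$. Let $K_1$ be any scattering operator with smooth kernel, and let $\chi\in C_c^\infty(\Gamma)$.
\begin{enumerate}
\item $K_1u\in H^1(S\Omega)$. If $f\in H^s_{\rm loc}(\Omega)$, then $K_1u\in\HH^{s+1}$.
\item $\|\chi\A f\|_{H^s}\le C_s\|f\|_{H^s(\Omega)}$. If $f\in C^\infty(\Ob)$, then $u$ is smooth in $S\Omega$.
\item $\|\chi(\A f-T^{-1}f|_\Gamma)\|_{L^2}\le C\|f\|_{H^{-1}(\R^n)}$ for $f\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the coefficients to a larger simple domain. The change to polar coordinates used in \cite[Lemma 2.1]{LZ} and \cite{FSU} gives
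$$
K_1T^{-1}S(x,v)=\int_\Omega\frac{k_2(x,y,v)}{|y-x|^{n-1}}\,S(y,w(x,y))\,dy,
$$
where $k_2$ and $w$ are smooth functions of $x$, $|y-x|$, $(y-x)/|y-x|$ and $v$. Expand $S\in\mathcal L^2$ in spherical harmonics. Each term is then a pseudodifferential operator of order $-1$, depending smoothly on $v$, applied to the zero extension of a coefficient of $S$. The seminorms of these operators grow polynomially with the degree, while the coefficients decay rapidly.

Let $H^s_b$ consist of the functions that stay in $L^2(\Omega)$ under up to $s$ smooth vector fields tangent to $\p\Omega$. Such fields commute with extension by zero, and their commutators with operators of order $-1$ have order $-1$. Hence $K_1T^{-1}$ is continuous as a map
\begin{gather*}
\mathcal L^2\to C^\infty(\Sp;H^1(\Omega)),\qquad \mathcal L^2\cap\HH^s\to\HH^{s+1},\\
C^\infty(\Sp;H_b^s)\to C^\infty(\Sp;H_b^{s+1}).
\end{gather*}
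The total source $S=Ku+f$ lies in $\mathcal L^2$ and satisfies $S=KT^{-1}S+f$. Induction on $s$ proves (1), and bounds $S$ in $C^\infty(\Sp;H^s_b)$ by $\|f\|_{H^s}$. In a tube the fields $\p_y$ are tangent to $\p\Omega$, so the estimate in (2) follows by differentiating \eqref{duhamel} in $z$. For smooth $f$, the equation then gives the $t$-derivatives of $u$ in the interior. Finally, $u-T^{-1}f$ solves \eqref{transport} with source $KT^{-1}f$, whose $L^2$ norm is at most $C\|f\|_{H^{-1}}$. This proves (3).
\end{proof}

Fix $0\le\chi_0\in C_c^\infty((0,1))$ with integral one. We use two kinds of \emph{packets} $p_\lambda\in C_c^\infty(\Omega)$, $\lambda\ge1$. A \emph{plane wave} is
$$
p_\lambda=\zeta(x)\cos(\lambda\omega\cdot x),\qquad 0\le\zeta\in C_c^\infty(\Omega),\quad\omega\in\R^n\setminus\{0\}.
$$
A \emph{layer} is
$$
p_\lambda=\zeta(x)\cos(\lambda\omega\cdot x)\,\lambda^{3/2}\chi_0(\lambda^{3/2}\rho(x)),
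$$
where $0\le\zeta\in C^\infty(\Ob)$, and $\omega$ and $\nabla\rho$ are linearly independent on $\supp\zeta$. For an \emph{interior layer}, $\rho$ is affine and $\supp\zeta\subset\Omega$. For a \emph{boundary layer}, $\rho=\rho_0$.

Let $p^{(0)},p^{(1)},\dots$ be a countable family of packets. After multiplying the cutoffs $\zeta$ by small positive constants, we have
$$
\|p^{(i)}_\lambda\|_{C^l}\le C_l\lambda^{3(l+1)/2}
$$
with $C_l$ independent of $i$. For the plane waves we can likewise arrange the bound $C_l\lambda^l$. Put $\lambda_j=2^{2^j}$, and let $2^{i(j)}$ be the largest power of $2$ dividing $j$. A \emph{test source} for this family is a function
\begin{equation}\label{test}
f_*=f_0+\sum_{j\ge j_0}\lambda_j^{-m}p^{(i(j))}_{\lambda_j},\qquad f_0\in C^\infty(\Ob),
\end{equation}
with integers $m\ge4$ and $j_0\ge1$. The series converges in $C^l(\Ob)$ when $m>3(l+1)/2$, and in particular in $C^1$. The \emph{frequencies} of $p^{(i)}$ are the $\lambda_j$ with $i(j)=i$ and $j\geq j_0$. Each is a fixed power of the preceding one. Since $\lambda_{j+1}=\lambda_j^2$, at a frequency $\lambda$ of a packet $p$ we can write
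\begin{equation}\label{split}
f_*=f_{\rm low}+\lambda^{-m}p_\lambda+O_{L^\infty}(\lambda^{-m-1}),\qquad \|f_{\rm low}\|_{C^s}\le C_s\lambda^{3(s+1)/4}\ \hbox{ for all }s.
\end{equation}

Let $\beta\in C_c^\infty(\R^d)$ be radial and nonincreasing, equal to $1$ on the unit ball and supported in the ball of radius $2$. We set
$$
P_\nu=\beta(D_\eta/\nu),\qquad H_\nu=Id-P_\nu .
$$

\begin{lemma}\label{data}
Let $f_*$ be a test source, and take a layer $(\zeta,\omega,\rho)$ of its family. Suppose that $\gamma_{z_0}$ meets $\supp\zeta\cap\{\rho=0\}$ at exactly one point, transversally to $\{\rho=0\}$, and that this is not its exit point. For $z$ near $z_0$ let $x(z)$ be the nearby point of $\gamma_z\cap\{\rho=0\}$. Put
$$
\Phi(z)=\omega\cdot x(z),\qquad W(z)=\frac{\zeta}{|X\rho|}\,e^{-\int\sigma},
$$
where the quotient is evaluated on $\gamma_z$ at $x(z)$ and the integral runs from $x(z)$ to the exit. Let $z=(y,\eta)$ be coordinates on $\Gamma$ in which $y$ labels the exit point. If $\chi$ is supported close to $z_0$, then for every sufficiently small $\varepsilon>0$,
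\begin{equation}\label{signal}
H_{\varepsilon\lambda}(\chi\A f_*)=\lambda^{-m}\big(\chi W\cos(\lambda\Phi)+O_{L^2}(\lambda^{-1/4})\big)
\end{equation}
as $\lambda\to\infty$ through the frequencies of the layer.
\end{lemma}

\begin{proof}
By Lemma~\ref{regularity}(2), the term $f_{\rm low}$ in \eqref{split} contributes $O(\lambda^{-\infty})$, and the last term contributes $O(\lambda^{-m-1})$. Near $\supp\zeta$ choose a vector field $Z$ with $Z\rho=0$ and $Z(\omega\cdot x)=1$. Then
$$
p_\lambda=\lambda^{-1}\zeta\,Z\big(\sin(\lambda\omega\cdot x)\lambda^{3/2}\chi_0(\lambda^{3/2}\rho)\big),
$$
so $\|p_\lambda\|_{H^{-1}}\le C\lambda^{-1+3/4}$. By Lemma~\ref{regularity}(3) we may replace $\A p_\lambda$ by $T^{-1}p_\lambda|_\Gamma$. The layer has thickness $\lambda^{-3/2}$, so the latter equals $W\cos(\lambda\Phi)+O(\lambda^{-1/2})$.

The map $z\mapsto x(z)$ is a submersion into $\{\rho=0\}$ whose fibers are the $\mathcal F_x$. Hence $d\Phi$ is a nonzero element of $V_z(x(z))$. It is therefore not conormal to the rays through the exit point, that is, $\p_\eta\Phi\ne0$. Thus $P_{\varepsilon\lambda}(\chi W\cos\lambda\Phi)=O(\lambda^{-\infty})$ for small $\varepsilon$.
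\end{proof}

\subsection{The angular estimate}

Fix a tube of a rough model. In this subsection $u$ is a compactly supported function on $[0,1]\times\R^{2d}$ such that, for some $\delta_0>0$,
\begin{equation}\label{H}
u\in C([0,1];H^1(\R^{2d})),\qquad Lu\in L^2,\qquad \p_\eta^lLu\in L^2(\T_{\delta_0})\ \hbox{ for all }l.
\end{equation}
By \eqref{duhamel} this holds for $u=\chi_1u'$, where $u'$ is the solution of the model. Here and below, $\chi_1$ is a smooth cutoff that is supported close to the lift of $\gamma$ and equals $1$ on $\T_{\delta_0}$.

Let $M\ge2$ be a fixed integer and $\mu$ a large parameter. A \emph{threshold} is an affine function $\nu(t)$ with $\mu\le\nu\le\mu^M$ on $[0,1]$. On the slice $t$, the symbols $P_\nu$ and $H_\nu$ mean $P_{\nu(t)}$ and $H_{\nu(t)}$. Constants may depend on $u$ and $M$, but not on $\mu$ or $\nu$. Define
$$
\mathcal E_\delta(\nu)=\sup_t\|H_\nu u(t)\|_{L^2(\T_\delta(t))},\qquad
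\mathcal D(\nu)=\|H_\nu u(0)\|_{L^2}+\|H_\nu u(1)\|_{L^2}.
$$

We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $\R^{2d}$. The solution of the transposed equation $L^t\psi=0$ with a given value at time $t_0$ is
\begin{equation}\label{psi}
\psi(t,z)=\psi(t_0,\phi_{t_0,t}(z))\,e^{A(t,z)},\qquad A=\int_{t_0}^t(a-\operatorname{div}_\eta G)(s,\phi_{s,t}(z))\,ds .
\end{equation}

\begin{lemma}\label{identity}
Let $\delta<\delta'<\delta_0$. Let $\psi$ be a $C^1$ solution of $L^t\psi=0$, supported in $\T_\delta$, with $\|\psi(t)\|_{H^1}\le C\mu^M$. For $0\le t_1\le t_2\le1$,
$$
\Big|\langle H_\nu u,\psi\rangle\big|_{t_1}^{t_2}\Big|\le C(\log\mu)\,\mathcal E_{\delta'}(\nu/4)\sup_{t_1\le t\le t_2}\|P_{4\nu}\psi(t)\|_{H^1}+O(\mu^{-\infty}).
$$
\end{lemma}

\begin{proof}
The difference on the left is the integral over $[t_1,t_2]$ of
$$
\langle H_\nu Lu,\psi\rangle-\langle[L,P_\nu]u,\psi\rangle .
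$$
The first term contributes $O(\mu^{-\infty})$, by \eqref{H} and the rapid decay of the kernel of $P_\nu$. The commutator has three parts. The part $[\p_t,P_\nu]$ is $\dot\nu/\nu$ times a bounded multiplier. The part $[\eta\cdot\p_y,P_\nu]$ is $\nu^{-1}\p_y$ times a bounded multiplier. Both multipliers are supported in $\nu\le|D_\eta|\le2\nu$. The part $[G\cdot\p_\eta+a,P_\nu]$ is bounded on $L^2$ uniformly in $\nu$.

Since $G$ and $a$ are smooth in $\eta$, uniformly in $(t,y)$, they couple $\eta$-frequencies at distance $\nu/2$ or more only by $O(\mu^{-\infty})$. Therefore
$$
[L,P_\nu]=P_{4\nu}[L,P_\nu]H_{\nu/4}+O_{L^2\to L^2}(\mu^{-\infty}).
$$
It remains to pair $H_{\nu/4}u$ with $[L,P_\nu]^tP_{4\nu}\psi$. The latter has $L^2$ norm at most $C(1+|\dot\nu|/\nu)\|P_{4\nu}\psi\|_{H^1}$. It is $O(\mu^{-\infty})$ in $L^2$ outside $\T_{\delta'}(t)$, because the operators are local in $y$ and their kernels decay rapidly in $\nu|\eta-\eta'|$. Finally, $\int_0^1|\dot\nu|/\nu\,dt\le M\log\mu$.
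\end{proof}

We shall mostly take
\begin{equation}\label{plane}
\psi(t_0,z)=\chi(z)e^{-i(\xi\cdot y+\kappa\cdot\eta)}.
\end{equation}
The angular frequency of $\psi$ at time $t$ on the ray $\gamma$ is $\kappa(t)=(\xi,\kappa)\cdot\p_\eta\phi_{t_0,t}$. Put
$$
\Lambda=|\kappa|+|\xi|,\qquad\Lambda_t=|\kappa|+|t-t_0||\xi| .
$$
Suppose that $\Lambda\le\mu^M$, and that the support of $\chi$ is small depending on $c>0$. Lemma~\ref{oscillation} in the appendix shows that
\begin{equation}\label{escape}
|\kappa(t)|\ge c\Lambda_t\ge32\nu(t)
\end{equation}
implies $\|P_{4\nu}\psi(t)\|_{H^1}\le C\Lambda^{-2n}$.

\begin{proposition}[Angular estimate]\label{main estimate}
Assume \eqref{H}. There is $\delta_1>0$ such that for every $M$ there is $C$ with
$$
\mathcal E_{\delta_1}(\nu)\le C\,\mathcal D(\nu/C)+C\mu^{-M}
$$
for all large $\mu$ and all thresholds $\nu$.
\end{proposition}

\begin{proof}
{\bf (1) A high angular frequency stays high in one time direction.} We claim that there are $c>0$ and $C_0\ge2$, depending only on the tube, with the following property. If $|\kappa|\ge C_0\nu(t_0)$, then \eqref{escape} holds on all of $[0,t_0]$ or on all of $[t_0,1]$.

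The functions $\kappa(\cdot)$ form a linear space that does not depend on $t_0$. By \eqref{jacobi}, those vanishing at $s$ are the functions $(s-t)J(s,t)^T\xi_0$, $\xi_0\in\R^d$. Given $t_1<t_0<t_2$, we can therefore split $\kappa(\cdot)$ into one function vanishing at $t_1$ and one vanishing at $t_2$. This gives
\begin{equation}\label{convex}
|\kappa(t_0)|\le C_1\Big(\frac{t_2-t_0}{t_2-t_1}|\kappa(t_1)|+\frac{t_0-t_1}{t_2-t_1}|\kappa(t_2)|\Big)
\end{equation}
with a uniform $C_1\ge1$. The function $\ell(t)=|\kappa|(1+\nu(t)/\nu(t_0))$ is affine and $\ell(t_0)=2|\kappa|$. By \eqref{convex}, the inequality $|\kappa(t)|<\ell(t)/(2C_1)$ cannot hold at points on both sides of $t_0$. So on one of the two intervals,
$$
2C_1|\kappa(t)|\ge|\kappa|+C_0\nu(t).
$$
By \eqref{jacobi} we also have $|t-t_0||\xi|\le C(|\kappa(t)|+|\kappa|)$ and $|\kappa(t)|\le C\Lambda_t$. The first bound gives $|\kappa(t)|\ge c\Lambda_t$ with $c$ independent of $C_0$. The second gives $c\Lambda_t\ge32\nu(t)$ once $C_0$ is large.

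{\bf (2) A gain of one power.} Fix $\delta_1<\delta_0/2$ so small that Lemma~\ref{oscillation}(2) applies in $\T_{2\delta_1}$ with this $c$. We claim that for $\delta<\delta'\le2\delta_1$,
\begin{equation}\label{step}
\mathcal E_\delta(C_0\nu)\le C\mathcal D(\nu)+C\mu^{-1}\mathcal E_{\delta'}(\nu/4)+C\mu^{-M}.
\end{equation}
Take a smooth function that is compactly supported in $\T_{\delta'}$ and equals $1$ near $\overline{\T_\delta}$. Let $\chi$ be its restriction to $t=t_0$, and put $w=H_\nu u$. With $\psi$ as in \eqref{plane}, the Fourier transform of $\chi w(t_0)$ at $(\xi,\kappa)$ is $\langle w,\psi\rangle(t_0)$.

Let $|\kappa|\ge C_0\nu(t_0)$ and $\Lambda\le\mu^M$. Lemma~\ref{identity}, on the interval found in (1), gives
\begin{align*}
|\langle w,\psi\rangle(t_0)|\le{}&|\langle w,\psi\rangle(0)|+|\langle w,\psi\rangle(1)|\\
&+C(\log\mu)\Lambda^{-2n}\mathcal E_{\delta'}(\nu/4)+O(\mu^{-\infty}).
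\end{align*}
Take the $L^2$ norm over these $(\xi,\kappa)$. After a change of variables by the flow, the first two terms are Fourier transforms of functions of $L^2$ norm at most $C\mathcal D(\nu)$. The $L^2$ norm of $\Lambda^{-2n}$ over $\{\Lambda\ge\mu\}\subset\R^{2d}$ is $O(\mu^{-n-1})$. The remaining region $\Lambda\ge\mu^M$ contributes $O(\mu^{-M})$, since $\chi w(t_0)$ is bounded in $H^1$.

Hence $\|H_{C_0\nu}(\chi w(t_0))\|_{L^2}$ is bounded by the right side of \eqref{step}, uniformly in $t_0$. On $\T_\delta(t_0)$ we have
$$
H_{C_0\nu}u=H_{C_0\nu}w=H_{C_0\nu}(\chi w)+O_{L^2}(\mu^{-\infty}).
$$
This proves \eqref{step}.

{\bf (3) Iteration.} Apply \eqref{step} $M$ times, with radii increasing from $\delta_1$ to $2\delta_1$. Each step divides the threshold by $4C_0$, which only changes $\mu$ by a constant factor. Since $\mathcal D$ is nonincreasing and $\mathcal E_{2\delta_1}$ is bounded, the proposition follows.
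\end{proof}

\begin{corollary}\label{consequences}
Assume \eqref{H}.
\begin{enumerate}
\item If all $\eta$-derivatives of $u(0)$ and $u(1)$ are in $L^2$, then all $\eta$-derivatives of $u(t)$ are in $L^2(\T_{\delta_1/2}(t))$, uniformly in $t$.
\item If $u(0)=0$ and $\psi$ is as in Lemma~\ref{identity} with $\delta=\delta_1/2$, then
$$
|\langle H_\nu u,\psi\rangle(1)|\le C(\log\mu)\big(\mathcal D(\nu/C)+\mu^{-M}\big)\sup_t\|P_{4\nu}\psi(t)\|_{H^1}+O(\mu^{-\infty}).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), take $\nu\equiv\mu$. Then $\mathcal E_{\delta_1}(\mu)=O(\mu^{-\infty})$. For a smooth $\chi$ supported in $\T_{\delta_1}$ we get
$$
H_{4\mu}(\chi u)=H_{4\mu}(\chi H_\mu u)+O(\mu^{-\infty})=O(\mu^{-\infty})
$$
in $L^2$, uniformly in $t$. Part (2) combines the proposition with Lemma~\ref{identity}.
\end{proof}

\section{Inverse problem for the geometry}\label{sec:geometry}

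We show that for a generic source, a medium with the same data satisfies
\begin{equation}\label{cones}
\mathcal C_z\subset\mathcal C'_z\qquad\hbox{for all }z\in\Gamma .
\end{equation}
We then show that this inclusion forces \eqref{gauge}.

\subsection{Reduction to test sources}

Call a family $\mathscr B$ of rough models \emph{bounded} if
\begin{itemize}
\item the systems $(g',\alpha')$ are bounded in $C^{r+2}$ and stay at a positive $C^{r+1}$-distance from the non-simple pairs;
\item the attenuations $\sigma'$ are bounded in $C^\infty(\Sp;C^{r+1}(\Ob))$;
\item the total sources $S'$ are bounded in $H^1(S\Omega)$ and in $\mathcal L^2$.
\end{itemize}
By the theorems of Arzel\`a--Ascoli and Rellich, every sequence in $\mathscr B$ has a subsequence that converges to a rough model in
$$
C^{r+1}\times C^\infty(\Sp;C^r)\times L^2.
$$
We call such a model a \emph{limit} of $\mathscr B$. Along the subsequence, the operators $(T')^{-1}$ and their traces are uniformly bounded on $L^2$ and converge on continuous functions. Hence the solutions and the data converge in $L^2$.

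Let $\mathscr Z(\mathscr B)$ be the set of $f\in C^\infty(\Ob)$ for which $\A f$ equals the data of some member of $\mathscr B$.

\begin{lemma}\label{baire}
Fix a countable family of packets and a bounded family $\mathscr B$. Either $\mathscr Z(\mathscr B)$ is nowhere dense, or some limit of $\mathscr B$ has data $\A f_*$ for a test source $f_*$.
\end{lemma}

\begin{proof}
Suppose that the closure of $\mathscr Z(\mathscr B)$ contains all smooth $f$ with $\|f-f_0\|_{C^l}<\varepsilon$. Take $m\ge4$ with $m>3(l+1)/2$. If $j_0$ is large, all partial sums of \eqref{test} lie in this set. So $f_*$ is a uniform limit of elements of $\mathscr Z(\mathscr B)$. A limit of the corresponding models has data $\A f_*$.
\end{proof}

\subsection{Analysis of the cones $\mathcal C_z$}

Fix a countable set of nonnegative cutoffs $\zeta$ such that each point of $\Ob$ lies in $\{\zeta>0\}$ for cutoffs with arbitrarily small supports. In this section the packets are all interior layers built from these cutoffs, with $\omega$ rational and $\rho$ having rational coefficients.

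\begin{proposition}\label{inclusion}
If a rough model has data $\A f_*$ for a test source of this family, then \eqref{cones} holds.
\end{proposition}

\begin{proof}
Suppose that $\mathfrak p\in V_{z_0}(x_0)\setminus\mathcal C'_{z_0}$. Since $\mathcal C'_{z_0}$ is closed, we may assume $x_0\in\Omega$. Take a hyperplane $\{\rho=0\}$ through $x_0$ transversal to $\gamma_{z_0}$. The crossing point $x(z)$ is a submersion with fibers $\mathcal F_x$, so $\mathfrak p=d(\omega\cdot x(z))$ at $z_0$ for some $\omega$. Perturb $\omega$ and $\rho$ to be rational, and choose $\zeta$ with small support and positive at the crossing point. We obtain a layer as in Lemma~\ref{data} with
$$
W(z_0)>0,\qquad d\Phi(z_0)\notin\mathcal C'_{z_0}.
$$

Now work in a tube around the ray $\gamma'_{z_0}$ of the rough model, with $u=\chi_1u'$. Then $u(0)=0$ and $u(1)=\chi_1\A f_*$. The condition on $d\Phi$ says that $\p_\eta(\Phi\circ\phi_{1,t})\ne0$ on this ray for all $t\in[0,1]$. Let $\psi$ be given by \eqref{psi} with
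$$
\psi(1)=\chi e^{-i\lambda\Phi},
$$
where $\chi\ge0$ has small support and $\chi(z_0)>0$. Let $\lambda$ run through the frequencies of the layer. Take $\nu\equiv\mu=\varepsilon\lambda$ with $\varepsilon$ small, and $M=m$.

By \eqref{signal}, $\mathcal D(\nu/C)=O(\lambda^{-m})$. By Lemma~\ref{oscillation}(1), $\|P_{4\nu}\psi(t)\|_{H^1}=O(\lambda^{-2n})$. So Corollary~\ref{consequences}(2) gives $\langle H_\nu u,\psi\rangle(1)=O(\lambda^{-m-1})$. But \eqref{signal} also gives
$$
\lambda^m\langle H_\nu u,\psi\rangle(1)\longrightarrow\frac12\int\chi W\,dz>0,
$$
a contradiction.
\end{proof}

The next result is purely geometric. For $n\ge3$ its proof first recovers the sets $\mathcal F_x$, which are the data of \cite{LSZ}.

\begin{proposition}\label{rigidity}
Let $(g,\alpha)$ and $(g',\alpha')$ be smooth simple systems with $g=g'$ on $\p\Omega$. Then \eqref{cones} implies \eqref{gauge}.
\end{proposition}

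\begin{proof}
In a tube of the primed system, write $\gamma'_z$ as $t\mapsto y(t,z)$, and put $\eta=\p_ty$. A vector $\dot z\in T_z\Gamma$ is tangent to the primed rays through $\gamma_z'(t)$ exactly when $d_zy(t,z)\dot z=0$. If moreover $\dot z\neq0$, then $d_z\eta(t,z)\dot z\ne0$, so this zero in $t$ is simple.

{\bf (1) The case $n\ge3$.} Fix $z$ and $x\in\gamma_z$. Each line through the origin in $V_z(x)$ lies in $V'_z(x')$ for exactly one $x'\in\gamma'_z$. This defines a map from the projective space of $V_z(x)$ to the arc $\gamma'_z$. It has closed graph, so it is continuous. If it takes the same value at two points, it is constant on the projective line through them. A projective line is a circle, and cannot be mapped injectively into an arc. So the map is constant on every projective line, and hence constant. We conclude that
$$
V_z(x)=V'_z(\Theta(x,z))
$$
for a unique point $\Theta(x,z)\in\gamma'_z$.

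The map $\Theta$ is continuous, again because its graph is closed. For fixed $z$ it is injective in $x$ and fixes the exit point. It is smooth by the implicit function theorem. Indeed, the $t$-coordinate of $\Theta$ is a simple zero of a component of $d_zy(t,z)\dot z$, where $0\ne\dot z\in T_z\mathcal F_x$ is chosen smoothly.

Next we show that for $x\in\Omega$ the point $\Theta(x,z)$ does not depend on $z\in\mathcal F_x$. Write it as $(\hat t(z),\hat y(z))$, and put $\hat\eta(z)=\eta(\hat t(z),z)$. Since $d_zy$ vanishes on $T_z\mathcal F_x$ at $t=\hat t$, we have on $\mathcal F_x$
$$
d\hat y=\hat\eta\,d\hat t,\qquad\hbox{and hence}\qquad d\hat\eta\wedge d\hat t=0 .
$$
Suppose $d\hat t\ne0$ at some point. Then $d\hat\eta$ vanishes on $\ker d\hat t$, which is nontrivial because $d\ge2$. But on this kernel $d\hat\eta$ equals $d_z\eta$, which is injective there. So $d\hat t=0$ and $d\hat y=0$. As $\mathcal F_x$ is connected, $\Theta=\Theta(x)$.

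Near a boundary point we may compute $\Theta(x)$ with a fixed outgoing direction. This shows that $\Theta$ is smooth on $\Ob$ and is the identity on $\p\Omega$. In particular it sends the entry point of $\gamma_z$ to that of $\gamma'_z$, and so it maps $\gamma_z$ onto $\gamma'_z$. Thus $\mathcal C_z=\mathcal C'_z$. Exchanging the two systems gives a smooth inverse of $\Theta$.

Let $x\in\Omega$ and $y\in\p\Omega$. The ray from $x$ to $y$ and the primed ray from $\Theta(x)$ to $y$ have the same exit vector. By (S2),
\begin{equation}\label{action}
d_y\big(\mathbb A'(\Theta(x),y)-\mathbb A(x,y)\big)=\alpha-\alpha'\qquad\hbox{on }T\p\Omega .
\end{equation}
The right side does not depend on $x$, and $\p\Omega$ is connected. Therefore
$$
\mathbb A'(\Theta(x),y)-\mathbb A(x,y)=h_0(y)-h(x)
$$
with smooth $h_0$ and $h$. Differentiate as $x$ moves along the ray to $y$. This gives
$$
|v|_{\Theta^*g'}-\Theta^*\alpha'(v)=|v|_g-\alpha(v)+dh(v)
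$$
for every direction $v$ at $x$. The even and odd parts in $v$ yield \eqref{gauge}.

{\bf (2) The case $n=2$.} Identify $\p\Omega$ with $\R/\mathbb Z$, with $0$ an arbitrary point. For $0<s<1$ let $z(s)$ be the exit vector of the ray from $0$ to $s$. Let $e(s)\in(s-1,s)$ be the entry point of $\gamma'_{z(s)}$.

Apply \eqref{cones} to the line $V_{z(s)}(0)$. It shows that the scalar function $t\mapsto\p_sy(t,z(s))$ has a zero in $[0,1]$. This zero is simple, it is not $t=1$, and it is the only one since there are no conjugate points. So the values at $t=0$ and $t=1$ have opposite signs, or the first is zero. The coordinate $y$ induces opposite orientations of $\p\Omega$ at the two ends of the tube. It follows that $e'(s)\ge0$.

As $s\to0$, the vector $z(s)$ tends to the positively oriented tangent. By strict convexity, $\gamma'_{z(s)}$ is then short and enters just behind $s$. So $e(s)\to0$. As $s\to1$, the vector $z(s)$ tends to the negatively oriented tangent, and $\gamma'_{z(s)}$ enters just ahead of $s$. So $e(s)-(s-1)\to0$, and again $e(s)\to0$. Being monotone, $e$ vanishes identically.

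Thus the rays of the two systems from $x\in\p\Omega$ to $y\in\p\Omega$ have the same exit vector. So \eqref{action} holds for $y\neq x$, with $x$ in place of $\Theta(x)$. Both actions tend to zero as $y\to x$. Integrating around $\p\Omega$, we find $h\in C^\infty(\Ob)$ with $\alpha-\alpha'=dh$ on $T\p\Omega$ and
$$
\mathbb A'(x,y)-\mathbb A(x,y)=h(y)-h(x).
$$
Then $(g,\alpha)$ and $(g',\alpha'+dh)$ have the same boundary action, and (S3) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:geometry}}

\begin{proof}[Proof of Theorem~\ref{THM:geometry}]
Consider a medium $(g',\alpha',\sigma',k')$ with $g'=g$ on $\p\Omega$ and $\sigma',k'$ of class $\mathbf M$, together with a smooth source $f'$. By Lemma~\ref{regularity}(1) it defines a rough model with $S'=K'u'+f'$. Suppose that it violates \eqref{cones}. The cone $\mathcal C'_z$ depends continuously on the system, so all nearby systems violate \eqref{cones} too. Hence for some integer $N$:
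\begin{itemize}
\item $\|(g',\alpha')\|_{C^{r+2}}+\|S'\|_{H^1}\le N$;
\item $\|\nabla_v^lS'\|_{L^2}+\sup_v\|\nabla_v^l\sigma'\|_{C^{r+1}(\Ob)}\le N^{l+1}M_l$ for all $l$;
\item every system within $1/N$ of $(g',\alpha')$ in $C^{r+1}$ is simple, and violates \eqref{cones} if its metric equals $g$ on $\p\Omega$.
\end{itemize}
The second condition is the only place where the class $\mathbf M$ is used.

These conditions define a bounded family $\mathscr B_N$, all of whose limits violate \eqref{cones}. By Proposition~\ref{inclusion} and Lemma~\ref{baire}, $\mathscr Z(\mathscr B_N)$ is nowhere dense. Let $\mathscr V$ be the complement of $\bigcup_N\mathscr Z(\mathscr B_N)$. For $f\in\mathscr V$, every medium as in the theorem that reproduces $\A f$ satisfies \eqref{cones}. Proposition~\ref{rigidity} finishes the proof.
\end{proof}

\section{Inverse problem for the attenuation}\label{sec:attenuation}

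In this section the packets are all boundary layers and all plane waves built from our cutoffs, with $\omega$ rational. A compact subset of $\Omega$ meets the supports of only finitely many of the boundary layer terms in \eqref{test}. So a test source satisfies $f_*\in H^{m-1}_{\rm loc}(\Omega)$.

Let $u$ solve \eqref{transport} with source $f_*$. Let $(g,\alpha,\sigma',S')$ be a rough model with $\sigma'=\sigma'(x)$, solution $u'$ and data $\A f_*$. Put $b=\sigma'-\sigma\in C^r(\Ob)$, and let $B(x,\theta)$ be the integral of $b$ along the ray from $(x,\theta)$ to its exit. Then $XB=-b$ and $B|_\Gamma=0$. The function $R=u'-e^Bu$ satisfies
\begin{equation}\label{R}
(X+\sigma')R=S'-e^B(Ku+f_*),\qquad R|_{\p_\pm S\Omega}=0 .
\end{equation}

\subsection{Regularity of $B$}

Although $\sigma'$ is only assumed to be $C^r$, equality of the data forces it to be smooth in $\Omega$.

\begin{lemma}\label{smoothB}
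The function $B$ is smooth in $S\Omega$, and $R\in\HH^0$.
\end{lemma}

\begin{proof}
Fix a maximal ray. Choose a boundary layer whose cutoff $\zeta$ is positive at the entry point and vanishes near the exit point. Choose the tube coordinates so that $y_1=\omega\cdot x$ on $\{t=0\}$. Let $\chi$ be a cutoff with small support, equal to $1$ near the initial vector, and put
$$
q=\big(\chi\zeta e^B/X\rho_0\big)\big|_{t=0}\in C_c^r(\R^{2d}).
$$
We first show that $q$ is smooth in $\eta$.

Fix $N\ge2$. Each frequency of the layer is a fixed power of the preceding one. So there is $N'$ such that for every large $|\kappa|$ some frequency satisfies
$$
|\kappa|^N\le\lambda\le|\kappa|^{N'}.
$$
Let $|\xi'|\le\lambda^{1/2}$ and $\xi=\xi'\pm\lambda e_1$, with the sign chosen so that $\pm\kappa_1\le0$. Take $\psi$ as in \eqref{plane} with $t_0=0$. The choice of sign gives $|\kappa-t\xi|\ge\Lambda_t/2$. By \eqref{jacobi},
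$$
\kappa(t)=\kappa-t\xi+O(t\Lambda_t),
$$
so $|\kappa(t)|\ge\Lambda_t/4$ on a fixed interval $[0,t_*]$. For $t\ge t_*$ the same kind of bound follows from the invertibility of $J$, since $|\xi|\gg|\kappa|$. Hence \eqref{escape} holds on $[0,1]$ with
$$
\nu(t)=\varepsilon\big((1-t)|\kappa|+t\lambda\big),\qquad\mu=\varepsilon|\kappa|,
$$
where $c$ and $\varepsilon$ do not depend on $N$.

Apply Corollary~\ref{consequences}(2) to $\chi_1u'$, with $M>mN'$. By \eqref{signal} we have $\mathcal D(\nu/C)=O(\lambda^{-m})$, and Lemma~\ref{oscillation}(2) bounds $P_{4\nu}\psi$. We get
$$
\langle H_{\varepsilon\lambda}(\chi_1\A f_*),\psi(1)\rangle=O(\lambda^{-m-1}).
$$
Insert \eqref{signal} and change variables back to $t=0$. The Jacobian cancels the divergence term in \eqref{psi}, the phase $\Phi$ becomes $y_1$, and the two attenuation factors combine into $e^B$. Thus
$$
\int q\cos(\lambda y_1)\,e^{-i(\xi\cdot y+\kappa\cdot\eta)}\,dy\,d\eta=O(\lambda^{-1/4}).
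$$
The left side is $\frac12\hat q(\xi',\kappa)+\frac12\hat q(\xi'\pm2\lambda e_1,\kappa)$. Since $q\in C^1_c$, the second term is $O(\lambda^{-1})$. For the same reason $\hat q(\xi',\kappa)=O(\lambda^{-1/2})$ when $|\xi'|\ge\lambda^{1/2}$. Therefore
$$
\sup_{\xi'}|\hat q(\xi',\kappa)|\le C_N|\kappa|^{-N/4}\qquad\hbox{for every }N.
$$
Together with $|\hat q(\xi',\kappa)|\le C(1+|\xi'|)^{-r}$, this shows that all $\eta$-derivatives of $q$ are bounded. The same then holds for $B|_{t=0}$ near the initial vector.

Now $\chi_1B$ satisfies \eqref{H} with $a=0$, and it vanishes at $t=1$. By Corollary~\ref{consequences}(1), all $\eta$-derivatives of $B(t)$ are in $L^2$ near the ray, uniformly in $t$. They are in fact bounded, by interpolation with the $C^r$ bound and Sobolev embedding, as $r>d$.

So the right side of \eqref{R} has all its $\eta$-derivatives in $L^2$ near the ray, and Corollary~\ref{consequences}(1) applies to $\chi_1R$. The ray was arbitrary, so $B,R\in\HH^0$. Finally, $XB$ is a function of $x$ alone. Lemma~\ref{elliptic} with $D=0$ gives $B\in\HH^s$ for all $s$.
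\end{proof}

Let $\mathcal P_D$ be the space of polynomials in $\theta$ of degree at most $D$ whose coefficients are distributions on $\Omega$.

\begin{proposition}\label{bzero}
Suppose that either {\rm(a)} $S'-Ku'\in\mathcal P_0$, or {\rm(b)} $n\ge3$ and $S'\in\mathcal P_D$ for some $D$. Then $\sigma'=\sigma$.
\end{proposition}

\begin{proof}
In case (a) put $D=0$ and $K_0=K$. In case (b) put $K_0=0$. By Lemma~\ref{smoothB}, $\sigma'=\sigma-XB$ is smooth in $\Omega$. Lemma~\ref{regularity}(1), applied to $k$ and to $ke^{B(x,\theta')}$ cut off in $x$, shows that $Ku$ and $K(e^Bu)$ lie in $\HH^m$. So \eqref{R} gives
\begin{equation}\label{R2}
(X+\sigma'-K_0)R+e^Bf_*\in\mathcal P_D+\HH^m .
\end{equation}
If $D\ge1$, then $K_0=0$, and \eqref{R2} is unchanged when an element of $\mathcal P_{D-1}$ is subtracted from $R$. We may therefore assume that $R$ is reduced in the sense of Appendix~\ref{app:elliptic}. Since $e^Bf_*\in\HH^{m-1}$, applying Lemma~\ref{elliptic} $m$ times gives $R\in\HH^m$. By \eqref{Q},
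$$
v\cdot\nabla_x(Q_{D-1}R)+f_*\,Q_De^B\in Q_D\mathcal P_D+\HH^m .
$$

Take a plane wave $(\zeta,\omega)$ of the family and $\chi\in C_c^\infty(\Omega)$. Restrict to $v\perp\omega$, and pair in $x$ with $\lambda^m\chi e^{-i\lambda\omega\cdot x}$. Let $\lambda\to\infty$ through the frequencies of the plane wave. The term in $\HH^m$ tends to zero by the Riemann--Lebesgue lemma. So does the first term, because $v\cdot\nabla_x$ annihilates the exponential. By \eqref{split}, the second term tends to
$$
\frac12\int\chi\zeta\,Q_De^B(x,v)\,dx.
$$
On $\Sp\cap\omega^\perp$ this function is thus a limit of polynomials of degree at most $D$, and so is such a polynomial.

Now vary $\chi$ and $\zeta$, and undo $Q_D$. We find that $e^{B(x,\cdot)}$ is a polynomial in $\theta$ of degree at most $D$ on
$$
\{\theta\in S_x\Omega:\ \omega\cdot\theta=0\}.
$$
This holds for all rational $\omega\neq0$ and all $x\in\Omega$, and by continuity for $x\in\p\Omega$.

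Let $x\in\p\Omega$, with $\omega$ not conormal to $\p\Omega$ at $x$. The polynomial equals $1$ on the open half of this sphere that consists of outgoing vectors. Either $D=0$, or $n\ge3$ and the sphere is connected of positive dimension. In both cases the polynomial is identically $1$. By density, $B=0$ on $\p_-S\Omega$. So $b$ integrates to zero over every maximal ray, and $b=0$ by (S4).
\end{proof}

\subsection{Proofs of Theorem~\ref{THM:attenuation} and Corollary~\ref{COR}}

\begin{proof}[Proof of Theorem~\ref{THM:attenuation}]
Let $\mathscr B_N$ consist of the rough models $(g,\alpha,\sigma'(x),S')$ with
$$
\|\sigma'\|_{C^{r+1}}+\|S'\|_{H^1}\le N,\qquad\|\sigma'-\sigma\|_{L^\infty}\ge1/N,
$$
such that $S'-Ku'\in\mathcal P_0$, or $n\ge3$ and $S'\in\mathcal P_N$. Either alternative bounds $S'$ in $\mathcal L^2$, so the family is bounded. Either alternative also passes to limits, as does the lower bound on $\sigma'-\sigma$. By Proposition~\ref{bzero} and Lemma~\ref{baire}, $\mathscr Z(\mathscr B_N)$ is nowhere dense.

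A medium as in the theorem with $\sigma'\ne\sigma$, together with its source, defines a member of some $\mathscr B_N$. We take for $\mathscr W$ the complement of $\bigcup_N\mathscr Z(\mathscr B_N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
If \eqref{gauge} holds and $g'=g$ on $\p\Omega$, then $d\Theta=Id$ on $\p\Omega$. So pulling back the second medium and its source by $\Theta$ does not change their data.

Part (1) now follows from Theorem~\ref{THM:geometry} and (S4). Part (3) follows from Theorem~\ref{THM:geometry} with $M_l=l!$ and from Theorem~\ref{THM:attenuation}(b).

In part (2), the kernels in \eqref{transport} are the known kernel multiplied by smooth functions of $x$, so they all lie in one class $\mathbf M$. Both metrics are conformally Euclidean, so $\Theta$ is a conformal map that fixes $\p\Omega$. It is therefore the identity, by holomorphy if $n=2$ and by Liouville's theorem if $n\ge3$. Hence $\varphi'=\varphi$ and $Y'=Y$. Theorem~\ref{THM:attenuation}(a) gives $\sigma'=\sigma$, and then $f'-f\in\ker\A$.
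\end{proof}

\appendix

\section{Oscillating solutions of the transposed equation}

\begin{lemma}\label{oscillation}
Let $\psi$ be given by \eqref{psi} in a tube of a rough model.
\begin{enumerate}
\item Let $\psi(t_0)=\chi e^{-i\lambda\Phi}$, where $\Phi$ is smooth and $\p_\eta(\Phi\circ\phi_{t_0,t})\ne0$ on $\gamma$ for all $t$. If $\varepsilon$ is small and $\chi$ is supported close to $\gamma$, then
$$
\|P_{4\varepsilon\lambda}\psi(t)\|_{H^1}\le C\lambda^{-2n}.
$$
\item For each $c>0$ there is $\delta>0$ with the following property. Let $\psi(t_0)$ be as in \eqref{plane}, with $\supp\chi\subset\T_\delta(t_0)$ and $\Lambda\le\mu^M$. At every $t$ where \eqref{escape} holds,
$$
\|P_{4\nu}\psi(t)\|_{H^1}\le C\Lambda^{-2n}.
$$
The constant is uniform in $t_0,t,\xi,\kappa$, and for $\chi$ in bounded subsets of $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). The phase of $\psi(t)$ is $\Psi=(\xi,\kappa)\cdot\phi_{t_0,t}$. The $y$ component of $\phi_{t_0,t}(z)-z$ is $t_0-t$ times a function bounded in $C^r$. So $\p_\eta\Psi=O(\Lambda_t)$ in $C^{r-1}$. If $\delta$ is small, then $|\p_\eta\Psi|\ge c\Lambda_t/2$ on $\T_{2\delta}(t)$.

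The operator $P_{4\nu}$ retains only $\eta$-frequencies of size at most $8\nu\le c\Lambda_t/4$. At these frequencies, the partial Fourier transforms of $\psi$ and $\p_z\psi$ are non-stationary integrals whose amplitudes are $O(\Lambda)$ in $C^{r-1}$. After $r-1$ integrations by parts,
$$
\|P_{4\nu}\psi(t)\|_{H^1}\le C\Lambda\,\Lambda_t^{d/2-r+1}.
$$
If $|t-t_0|\ge\Lambda^{-1/2}$, then $\Lambda_t\ge\Lambda^{1/2}$, and this suffices because $r=10n$. The same computation, with $\lambda$ in place of $\Lambda$ and $\Lambda_t$, proves (1).

Let now $|t-t_0|\le\Lambda^{-1/2}$. In \eqref{psi}, replace $\phi_{t_0,t}(z)$ and $A$ by their Taylor polynomials of degree $r-2$ in $t_0$ about $t$. Call the result $\psi^\sharp$. The remainders are $O(|t-t_0|^{r-1})$ in $C^1$, so
$$
\|\psi(t)-\psi^\sharp\|_{H^1}\le C\Lambda^{2-(r-1)/2}\le C\Lambda^{-2n}.
$$
The Taylor coefficients are constant multiples of $X_0^jz$ and $X_0^j(a-\operatorname{div}_\eta G)$, evaluated at $(t,z)$. They are infinitely differentiable in $\eta$, with uniform bounds.

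For large $\mu$, the function $\psi^\sharp$ is supported in $\T_{2\delta}(t)$, and the $\eta$-gradient of its phase differs from $\p_\eta\Psi$ by $O(1)$. Every $\eta$-derivative of this phase is $O(\Lambda_t)$. So we may integrate by parts any number of times. This gives
$$
\|P_{4\nu}\psi^\sharp\|_{H^1}\le C_N\Lambda\,\Lambda_t^{-N}\qquad\hbox{for all }N.
$$
Since $c\Lambda_t\ge\mu\ge\Lambda^{1/M}$, the lemma follows.
\end{proof}

\section{Spatial regularity from angular regularity}\label{app:elliptic}

Here $(g,\alpha)$ is smooth. For an integer $D$ define
$$
Q_Dw=|v|_g^Dw_++|v|_g^{D-1}w_-,
$$
where $w_\pm$ is the part of $w$ of parity $\pm(-1)^D$ in $v$. This is an automorphism of every $\HH^s$. On $S_x\Omega$, a polynomial in $\theta=v/|v|_g$ of degree at most $D$ is a sum of homogeneous polynomials of degrees $D$ and $D-1$. So $Q_D$ maps $\mathcal P_D$ onto the polynomials in $v$ of degree at most $D$. Since $v\cdot\nabla_x$ reverses parity, the formula for $X$ in Section~\ref{sec:notations} gives
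\begin{equation}\label{Q}
Q_DXw-v\cdot\nabla_xQ_{D-1}w\in\HH^s\qquad\hbox{for }w\in\HH^s .
\end{equation}

Fix $D\ge0$. We call $w$ \emph{reduced} if $Q_{D-1}w(x,\cdot)$ is orthogonal in $L^2(\Sp)$ to the polynomials of degree at most $D-1$. For $D=0$ this is no condition. Every $w\in\HH^0$ is the sum of a reduced element of $\HH^0$ and an element of $\mathcal P_{D-1}$.

\begin{lemma}\label{elliptic}
If $w\in\HH^s$ is reduced and $Xw\in\HH^s+\mathcal P_D$, then $w\in\HH^{s+1}$.
\end{lemma}

\begin{proof}
Let $U(\xi,v)$ be the Fourier transform in $x$ of $\chi Q_{D-1}w$, where $\chi\in C_c^\infty(\Omega)$. By \eqref{Q},
$$
i(v\cdot\xi)U=q+h,
$$
where $q(\xi,\cdot)$ is a polynomial of degree at most $D$, and $(1+|\xi|)^s\|h(\xi,\cdot)\|_{C^l}$ is square integrable for every $l$.

Fix $\xi\neq0$ and rotate so that $v\cdot\xi=|\xi|v_1$. On the equator $\{v_1=0\}$ we have $q=-h$. Choose a polynomial of degree at most $D$ that agrees with $q$ on the equator and has norm at most $C\|h\|_{C^0}$, and move it from $q$ to $h$. Then both $q$ and $h$ vanish on the equator. So $q=v_1q_1$ on the sphere, with $\deg q_1\le D-1$, and
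$$
i|\xi|U=q_1+h/v_1 .
$$
Project orthogonally to the polynomials of degree at most $D-1$. This leaves $U$ unchanged and removes $q_1$. Hence
$$
|\xi|\,\|U(\xi,\cdot)\|_{C^l}\le C_l\|h(\xi,\cdot)\|_{C^{l+1}}
$$
for every $l$, which proves the lemma.
\end{proof}

\end{document}
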